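\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cD}{\mathcal D}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{\bf The two-loop Regge trajectory of a massive quark in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The next-to-leading correction to the Reggeized quark trajectory is calculated
in perturbative QCD with its exact dependence on the quark masses. Unitarity
gives it as a transverse momentum integral in $D$ dimensions. For $D\to4$ the
integral is reduced to polylogarithms, two integrals of the two-dimensional
sunrise function and an integral of the one-loop vacuum polarization. The known
massless trajectory is recovered as a limit.
\end{abstract}

\section{Introduction}

At high energy and fixed momentum transfer, fermion exchange in a gauge theory
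is governed by a Regge pole~\cite{GM,FS}. For QCD this has been proved in the
Leading Logarithmic Approximation (LLA)~\cite{BF06}. The scales of the energy
and of the coupling are fixed only in the Next-to-leading Logarithmic
Approximation (NLA), which requires the Reggeon vertices at one loop and the
trajectory at two loops.

Much of this input is known. The quasi-multi-Regge vertices were found in
Ref.~\cite{LV}. The one-loop quark-gluon-Reggeized quark vertex was calculated
for massless quarks in Ref.~\cite{FF}, and for massive ones by Kotsky, Lipatov,
Principe and Vyazovsky~\cite{KLPV}, who proposed the massive two-loop trajectory
as its application. The two-loop trajectory has been obtained only for massless
quarks, at $D\to4$ in Ref.~\cite{BDFG} and at any $D$ in Ref.~\cite{BF04}. The
latter paper notes that its method also applies to massive quarks, but does not
carry this out. Effective theories~\cite{EFT} and the Wilson line
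formalism~\cite{ABFF} have since reproduced the one-loop trajectory, and the
massive two-loop correction is listed as an open task in Ref.~\cite{ABFF}. Here
we calculate it.

We use the amplitude $q(p_A)\bar q(p_B)\to\gamma\gamma$ at
$s\approx-u\to\infty$ and fixed $t=q^2$, in the lowest order in the electric
charge. The trajectory $j=1/2+\omega$ is defined by the Regge form of its
positive signature part,
\begin{equation}\label{regge}
{\cal A}=\bar\Gamma_B\,S_q\,\frac12\left[\left(\frac{-s}{s_0}\right)^{\omega}
+\left(\frac{s}{s_0}\right)^{\omega}\right]\Gamma_A~,\qquad
S_q=(m-\hat q)^{-1}~.
\end{equation}
Here $m$ is the pole mass, $\hat q=\slashed q_\perp$ and
$\hat q^2=-\vec q^{\,2}=t$. The colour group is $SU(N)$, with
$C_F=(N^2-1)/2N$. There are $n_l$ massless flavours and any number of flavours
with masses $m_f$, the exchanged one among them. We take $D=4+2\ep$ and, with
$g$ the bare coupling, write
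\begin{equation}
a=\frac{2g^2\Gamma(1-\ep)}{(4\pi)^{2+\ep}}~,\qquad
\int_l=\int\frac{d^{D-2}l}{\pi^{1+\ep}\Gamma(1-\ep)}~,\qquad
c=\frac{\Gamma^2(1+\ep)}{\Gamma(1+2\ep)}~.
\end{equation}
The dependence on the momentum transfer will be expressed through
\begin{gather}
w=\frac{\hat q}{m}~,\qquad x=-w^2=\frac{-t}{m^2}~,\qquad \rho=1+\frac1w~,\qquad
r=\rho(2-\rho)=1+\frac1x~,\nonumber\\
L=\ln(1+x)~,\qquad M=\Li_2+\zeta_2~,\qquad
Y=\frac12\int_0^x\frac{dy}{y}\ln^2(1+y)~,
\end{gather}
where $\Li_n\equiv\Li_n(-x)$ and $\zeta_n=\zeta(n)$. The one-loop quark
trajectory~\cite{FS} and the one-loop gluon trajectory are
\begin{equation}\label{lo}
\omega^{(1)}=-aC_FS_q^{-1}\int_l\frac{S_{q-l}}{\vec l^{\,2}}
=-aC_Fm^{2\ep}F~,\qquad
\omega_G(q)=-aN\frac c\ep(\vec q^{\,2})^\ep~,
\end{equation}
where, with $\Delta=(1-\xi)(1+\xi x)$,
\begin{align}
F&=(1-w)\int_0^1d\xi\,(1+\xi w)\Delta^{\ep-1}
=\frac{2-\rho}{2\ep}+\frac\rho2\int_0^1\frac{du}{u^{1-\ep}}
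\left(\frac{1+x}{1+xu}\right)^{2\ep}\nonumber\\
&=\frac1\ep+\rho L+\ep\rho(L^2+\Li_2)+O(\ep^2)~.\label{F}
\end{align}

In the NLA, Eq.~(\ref{regge}) implies
\begin{equation}\label{disc}
\frac{\mathrm{disc}_s{\cal A}}{-i\pi}
=\bar\Gamma_B\,S_q\,\omega\left(\frac s{s_0}\right)^\omega\Gamma_A~.
\end{equation}
As in Ref.~\cite{BF04}, we calculate the left side at two loops from unitarity,
as the half-sum of the $s$- and $u$-channel discontinuities. The longitudinal
integrations are divided into regions as in Ref.~\cite{FF}. We express the
vertices through light-cone wave functions~\cite{LC}, so that the fragmentation
regions, where the mass causes most of the labour, are summed by completeness
and need not be integrated. This step is the infinite momentum sum rule of
current algebra~\cite{CA}. For the Reggeized gluon, the resulting
proportionality of impact factors to vertices is the strong bootstrap
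condition~\cite{BV}. Related uses of colour algebra and of unitarity cuts can be
found in Refs.~\cite{alg,RS}.

Intermediate states with two and with three particles contribute. We start with
the former.

\section{The two-particle contribution}

The only two-particle state is $q\bar q$ in the $s$-channel. The $qg$ state in
the $u$-channel would need a $g\to\gamma$ transition on a Reggeized gluon, which
Furry's theorem forbids. Since the Born amplitudes are real, we need the real
parts of two one-loop amplitudes: $q\bar q\to q\bar q$ with gluon exchange and
$q\bar q\to\gamma\gamma$ with quark exchange.

Let $l=\beta p_1+\alpha p_2+l_\perp$, where the light-like $p_1,p_2$ are close
to $p_A,p_B$ and $2p_1p_2=s$. Choose $\alpha_0,\beta_0\ll1$ such that
\begin{equation}
\Lambda^2=s\alpha_0\beta_0\gg m^2,\ |t|~.
\end{equation}
All these limits are taken at fixed $\ep>0$. We describe the side $A$, the side
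$B$ being its mirror image. We put $n=p_2$, $p=p_A$ and use polarizations with
$en=0$.

The Born vertices are one-body operators acting on the partons moving along
$p_1$. The vertex $T^c(q)$ of the Reggeized gluon takes away the transverse
momentum $q$ and multiplies by the colour generator. The vertex $C(q)$ of the
Reggeized quark takes away $q$ and makes the transitions $q\to\gamma,g$ and
$\gamma,g\to\bar q$ through the matrix $\slashed e_\perp$. Its free spinor index
is contracted with a spinor $\bar\Psi$ from the side $B$, which obeys
$\bar\Psi\slashed n=0$ up to power corrections. In the light-cone spin basis $C$
is therefore independent of the mass and the transverse momentum of the parton.
Colour conservation then gives
\begin{equation}\label{alg}
[\,C(q-l),T^c(l)\,]=t^c\,C(q)~.
\end{equation}

Let $\chi$ map a parton to the two-parton component of its first order
light-cone wave function, with both momentum fractions above $\beta_0$. Its
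kernel is the three-parton vertex divided by the difference of squared invariant
masses. The matrix element of a one-body operator $O$ between normalized dressed
partons is
\begin{equation}\label{G11}
\Gamma[O]=O+\chi^\dagger O\chi
-\tfrac12\left(\chi^\dagger\chi\,O+O\,\chi^\dagger\chi\right)~.
\end{equation}
We now show that the required real parts follow from the Born amplitudes by the
replacements $T\to\Gamma[T]$ and $C\to\Gamma[C]$ on both sides, together with
\begin{equation}\label{repl}
S_q\to S_q\,[1+\Pi_Q(q)]~,\qquad
\frac1{\vec q^{\,2}}\to\frac{1+\Pi_G(q)}{\vec q^{\,2}}~,
\end{equation}
and we find $\Pi_Q$ and $\Pi_G$.

We use the following results of Ref.~\cite{FF} (Section 2), which hold with
masses. In the Feynman gauge, the diagrams with two particles in the $t$-channel
split into three regions. For $|\beta|>\beta_0$ the Born vertex of $B$ factors
out, and the additional gluon couples to it by the eikonal factor $n^\mu/(ln)$.
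The region $|\alpha|>\alpha_0$ is symmetric to this one. The central region
$|\alpha|<\alpha_0$, $|\beta|<\beta_0$ contributes to Eq.~(\ref{repl})
\begin{align}
\Pi_Q^c&=-aC_F\left[\ln\Lambda^2+\psi(1-\ep)-\psi(1)-\partial_\ep\right]
m^{2\ep}F~,\nonumber\\
\Pi_G^c&=\omega_G\left[\ln\frac{\Lambda^2}{\vec q^{\,2}}+\kappa\right]~,\qquad
\kappa=\psi(1-\ep)-\psi(1)-2\psi(\ep)+2\psi(2\ep)~,
\end{align}
with $\psi=\Gamma'/\Gamma$.

We cut the vertex diagrams at $|\beta|=\beta_0$ as well. Outside the strip
$|\beta|<\beta_0$ the $\alpha$ integral is taken by residues, and a term with
all its poles on one side of the real axis vanishes. Inside the strip, only the
part of the integrand that does not decrease with $\alpha$ at $\beta=0$ survives
as $\beta_0\to0$. It is proportional to $\delta(\beta)$~\cite{LC} and yields the
$t$-channel two-point integral
\begin{equation}
I_m=\int\frac{d^Dl}{i(2\pi)^D}\frac{g^2}{l^2[(q-l)^2-m^2]}
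=-\frac{am^{2\ep}}{2\ep}\int_0^1d\xi\,\Delta^\ep~,\qquad
I_0=\frac{\omega_G}{2N(1+2\ep)}~.
\end{equation}

Consider quark exchange first. With
$J_\mu=(\slashed p-\slashed l-m)^{-1}\gamma_\mu u$ and $k=q-l$, the vertex
diagram and the eikonal region add up to
\begin{equation}\label{vq}
g^2C_F\int\frac{d^Dl}{i(2\pi)^D\,l^2}\,
\bar\Psi\left[\gamma^\mu-\theta(|\beta|-\beta_0)(\slashed q-m)
\frac{n^\mu}{ln}\right](\slashed k-m)^{-1}\slashed e^*J_\mu~.
\end{equation}
Outside the strip we insert, between the bracket and the current,
\begin{equation}\label{metric}
g_{\mu\nu}=-\sum e_\mu(l)e^*_\nu(l)+\frac{l_\mu n_\nu+n_\mu l_\nu}{ln}
-\frac{l^2n_\mu n_\nu}{(ln)^2}~,
\end{equation}
where the physical polarizations $e(l)$ do not depend on $\alpha$. The terms
with $n_\mu$ vanish on the bracket. The vector $l_\mu$ turns the bracket into
$m-\slashed k$ and leaves a $q$-independent multiple of the Born vertex. In the
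first term, the residue at $(p-l)^2=m^2$ describes the splitting $q\to qg$, the
conversion $g\to\bar q$ and the merging $q\bar q\to\gamma$, for
$\beta_0<\beta<1$. The off-shell part of $\slashed k$ is proportional to
$\slashed n$ and drops out, so this residue is $\chi^\dagger C\chi$.

Inside the strip, at $\beta=0$ and large $\alpha$, the numerator of
Eq.~(\ref{vq}) tends to $-2\alpha s\,\bar\Psi\slashed e^*u$, while
$(p-l)^2-m^2\to-\alpha s$. Each of the two vertices thus adds $2C_FI_m$ to
$\Pi_Q$. Including the self-energy of the exchanged quark and its mass
counterterm, we obtain
\begin{align}
\Pi_Q={}&\Pi_Q^c+4C_FI_m+\mbox{const}\nonumber\\
&+\frac{aC_Fm^{2\ep}}{2\ep(1-w)}\left[\int_0^1d\xi\,\Delta^\ep
\bigl(4+2\ep-(2+2\ep)\xi w\bigr)-\frac{3+2\ep}{1+2\ep}\right]~.\label{PQ}
\end{align}
The constant collects the $q$-independent terms, including the normalization of
the external quarks. It will cancel. All poles in $\ep$ are also independent of
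$q$, and at $\Lambda=m$ the expansion of Eq.~(\ref{PQ}) is
\begin{equation}\label{f}
\Pi_Q=\mbox{const}+aC_F\,\rho f_Q+O(\ep)~,\qquad
f_Q=L^2+\Li_2+\frac12\left(1-\frac Lx-3L\right)~.
\end{equation}
Here we used Eq.~(\ref{F}), $\int_0^1d\xi\ln\Delta=rL-2$ and
$\int_0^1d\xi\,2\xi\ln\Delta=(1-x^{-2})L+x^{-1}-2$.

Now consider gluon exchange, with the Born vertex $\bar u'\slashed nu$. The
abelian vertex diagram has no $\delta(\beta)$ term. In it, the first term of
Eq.~(\ref{metric}) gives the part of $\chi^\dagger T\chi$ where $T$ acts on the
quark. The second term cancels a quark propagator and gives a constant. The
third cancels the gluon pole and gives zero. The three-gluon diagram and the
eikonal region add up to
\begin{equation}
\frac{g^2N}2\int\frac{d^Dl}{i(2\pi)^D}\,
\frac{V_{\mu\nu}\,\bar u'\gamma^\nu J^\mu}{l^2\,l'^2}~,\qquad l'=l-q~,
\end{equation}
\begin{equation}
V_{\mu\nu}=2(ln)g_{\mu\nu}-(2l'-l)_\mu n_\nu-n_\mu(2l-l')_\nu
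-\theta(|\beta|-\beta_0)\,t\,\frac{n_\mu n_\nu}{ln}~.
\end{equation}
Outside the strip this tensor equals
\begin{equation}
-2(ln)\sum e^*_\mu(l)e_\nu(l')+(l_\mu n_\nu+n_\mu l'_\nu)
-(l^2+l'^2)\frac{n_\mu n_\nu}{ln}~.
\end{equation}
The first term gives the rest of $\chi^\dagger T\chi$. The second removes the
quark pole and gives zero. The third removes a gluon propagator and gives a
constant. Inside the strip $V_{\mu\nu}\to-2\alpha n_\mu n_\nu$, which gives
$NI_0$ for each vertex.

The constant matters in this channel, and we fix it at $q=0$. There $T$ is the
conserved colour charge, so that $\Gamma[T]=T$. The eikonal and strip terms
vanish. Apart from their colour factors $C_F-N/2$ and $N/2$, the two vertex
diagrams are both equal to the derivative of the quark self-energy along $n$,
with the momentum routed through the quark or through the gluon. Their sum
cancels the renormalization of the external lines, so the constant is zero.

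The massless fields contribute $I_0[(5+3\ep)N-2(1+\ep)n_l]/(3+2\ep)$ to the
gluon self-energy. Adding $2NI_0$ and the massive loops, we find
\begin{gather}
\Pi_G=\omega_G\left[\ln\frac{\Lambda^2}{\vec q^{\,2}}+\kappa+\frac b{2N}\right]
+\frac{2a}\ep\sum_f\int_0^1d\xi\,\xi(1-\xi)
\left[m_f^2+\xi(1-\xi)\vec q^{\,2}\right]^\ep~,\nonumber\\
b=\frac{(11+7\ep)N-2(1+\ep)n_l}{(1+2\ep)(3+2\ep)}~.\label{PG}
\end{gather}

The two-particle contribution is the convolution of the two amplitudes, with
momentum transfers $l$ for the gluon and $q-l$ for the quark. We leave it
unintegrated, because it combines with a part of the three-particle one.

\section{The three-particle contribution}

Here the amplitudes are of tree level, and the same parameters divide the phase
space. Either two particles have $\beta>\beta_0$, or two have $\alpha>\alpha_0$,
or one particle is central, with $\beta<\beta_0$ and $\alpha<\alpha_0$. The
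first two regions overlap only for transverse masses above $\Lambda$, which give
a power correction.

In the first region the amplitudes factorize into the Born vertex of $B$, the
Reggeon propagator and a vertex for a transition between one and two partons. In
the light-cone gauge this vertex is the sum of the ordinary tree diagrams with
one Born Reggeon vertex~\cite{LV,BF04}. The instantaneous parts of the
propagators are proportional to $\slashed n$ or $n_\mu n_\nu$ and vanish next to
$T$ or $C$. The splitting occurs either before or after the Reggeon acts, with
opposite signs of the mass denominator. The vertices for $1\to2$ and $2\to1$ are
therefore
\begin{equation}
\Gamma_{21}[O]=O\chi-\chi O~,\qquad
\Gamma_{12}[O]=\chi^\dagger O-O\chi^\dagger~.
\end{equation}
Multiplying out and using Eq.~(\ref{G11}), we get, through the second order in
$\chi$,
\begin{equation}\label{sum}
\Gamma[O]\,\Gamma[O']+\Gamma_{12}[O]\,\Gamma_{21}[O']=\Gamma[OO']~.
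\end{equation}
The left side is precisely the sum over intermediate states on the side $A$ in
the unitarity relation. Its first term comes from the two-particle contribution
and its second term from the fragmentation region. The same holds for $B$.

The $s$-channel discontinuity thus contains $(CT)_A(CT)_B+(TC)_A(TC)_B$.
Crossing reverses the order of the operators and the sign of the colour charge
on the side $B$, so the $u$-channel contains $-(CT)_A(TC)_B-(TC)_A(CT)_B$. The
sum is $[C,T]_A[C,T]_B$, to which Eq.~(\ref{alg}) applies. Hence the
two-particle state and both fragmentation regions contribute to
Eq.~(\ref{disc})
\begin{equation}\label{frag}
-aC_F\,\bar\Gamma_B[C(q)]\int_l\frac{S_{q-l}}{\vec l^{\,2}}
\bigl[1+\Pi_Q(q-l)+\Pi_G(l)\bigr]\,\Gamma_A[C(q)]~.
\end{equation}
The lowest order term is the one-loop discontinuity, which fixes the
normalization.

In the central region the kinematics is multi-Regge, and the integrand is the
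real emission part of the LLA kernel~\cite{FS,BF06}. Denote by $l_1,l_2$ the
momenta of the Reggeized gluons attached to the two sides, and put
\begin{equation}
l_{12}=l_1-l_2~,\qquad k_{1,2}=q-l_{1,2}~,\qquad k_3=q-l_1-l_2~,\qquad
S_i=S_{k_i}~.
\end{equation}
The products of the emission vertices and the Reggeon propagators, for a central
gluon and a central quark respectively, are
\begin{align}
R_G&=\frac1{\vec l_1^{\,2}\vec l_2^{\,2}}\left[S_1S_q^{-1}S_2
-\frac{\vec l_1^{\,2}S_1+\vec l_2^{\,2}S_2}{\vec l_{12}^{\,2}}\right]~,
\nonumber\\
R_Q&=-\frac{S_1\hat l_2S_3\hat l_1S_2}{\vec l_1^{\,2}\vec l_2^{\,2}}
=\frac{S_1S_q^{-1}S_2-S_3}{\vec l_1^{\,2}\vec l_2^{\,2}}~.\label{R}
\end{align}
Per unit of rapidity they enter with the factors $a^2C_FN/2$ and
$a^2C_F(C_F-N/2)$. A central particle of transverse mass $m_\perp$ has
$m_\perp^2/(s\alpha_0)<\beta<\beta_0$, so the rapidity integral is
$\ln(\Lambda^2/m_\perp^2)$.

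By Section 2, the right side of Eq.~(\ref{disc}) equals
\begin{equation}
\bar\Gamma_B[C(q)]\,S_q\left[\omega^{(1)}\bigl(1+\Pi_Q(q)\bigr)
+\omega^{(2)}\right]\Gamma_A[C(q)]~.
\end{equation}
The calculated discontinuity has the same dependence on the external particles,
including all helicity-flip terms. Comparing the two, we obtain for any $D$
\begin{align}
S_q\,\omega^{(2)}={}&-aC_F\int_l\frac{S_{q-l}}{\vec l^{\,2}}
\bigl[\Pi_Q(q-l)-\Pi_Q(q)+\Pi_G(l)\bigr]\nonumber\\
&+a^2C_F\int_{l_1}\int_{l_2}\left[\frac N2R_G\ln\frac{\Lambda^2}
{\vec l_{12}^{\,2}}+\left(C_F-\frac N2\right)R_Q
\ln\frac{\Lambda^2}{\vec k_3^{\,2}+m^2}\right]~.\label{master}
\end{align}
The constant of Eq.~(\ref{PQ}) has dropped out, and so does $\Lambda$. Indeed,
let $X_1$ and $X_2$ be the integrals of $S_1S_q^{-1}S_2$ and of $S_3$ with the
weight $1/(\vec l_1^{\,2}\vec l_2^{\,2})$. The coefficient of
$a^2C_F\ln\Lambda^2$ is
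\begin{equation}
C_F(X_2-X_1)+\frac N2X_2+\frac N2(X_1-2X_2)
+\left(C_F-\frac N2\right)(X_1-X_2)=0~.
\end{equation}

We may therefore put $\Lambda=m$. The integrations are done in the Appendix. Up
to terms vanishing at $\ep\to0$ they give
\begin{align}
\omega^{(2)}=a^2m^{4\ep}C_F\biggl\{&\frac b4\left(F^2+E\right)
+\frac N2\left(\frac{\zeta_2}\ep+G\right)\nonumber\\
&-C_FV+\left(C_F-\frac N2\right)W\biggr\}+\sum_f\omega_f~,\label{result}
\end{align}
with $F$ from Eq.~(\ref{F}), $b$ from Eq.~(\ref{PG}), and
\begin{align}
E={}&rL^2+2M~,\label{E}\\
G={}&2\rho\left(\zeta_2L+LM+3Y\right)-4Y+\zeta_3
+r\left(\tfrac23L^3-2LM-6Y\right)~,\label{G}\\
V={}&\rho\left(2LM+6Y+\Li_3\right)-4Y-2\Li_3+rL\left(L^2+\Li_2\right)
\nonumber\\
&+\frac\rho2\left[r(L^2+L)+(1+r)\Li_2\right]
-\frac r2\left[L+(2+r)L^2\right]-3\Li_2-2\zeta_2~,\label{V}\\
W={}&\rho\left(LM+4Y-\tfrac12\Sigma_0\right)-2Y-\tfrac13\Sigma_0
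+\tfrac{10}3\zeta_3\nonumber\\
&+r\left(\tfrac13L^3-LM-4Y+\tfrac56\Sigma_0+\tfrac23\Sigma_1\right)~.\label{W}
\end{align}
The functions $\Sigma_0$ and $\Sigma_1$ are integrals of the equal-mass sunrise
diagram in two dimensions,
\begin{equation}\label{sig}
\Sigma_j=\int_0^x\frac{dy\,\sigma(y)}{(1+y)^j}~,\qquad
\sigma(x)=4\int_0^\infty dz\,z\,J_0(z\sqrt x)\,K_0^3(z)~,
\end{equation}
where $J_0$ and $K_0$ are Bessel functions. Each massive flavour, including the
exchanged one, contributes
\begin{gather}
\omega_f=\frac{am_f^{2\ep}}{3\ep}\,\omega^{(1)}
-a^2C_F\int_0^\infty\frac{dy}y\,P\biggl(\frac{ym^2}{m_f^2}\biggr)
\frac{2(1+x)+(\rho-2)(1+x+y-\Omega)}{\Omega}~,\nonumber\\
\Omega=\sqrt{(1+x+y)^2-4xy}~,\qquad
P(z)=\int_0^1d\xi\,\xi(1-\xi)\ln[1+\xi(1-\xi)z]~.\label{wf}
\end{gather}
Equation~(\ref{master}) and its evaluation (\ref{result})--(\ref{wf}) are our
main result. The two trajectories of opposite parity correspond to the
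eigenvalues $w=\pm i\sqrt x$.

\section{Discussion}

We have found the two-loop quark trajectory for arbitrary ratios of the momentum
transfer to the quark masses. A new feature of the massive case is the elliptic
function $\sigma$, which has the three-quark threshold $t=9m^2$. Outside the
closed quark loops it appears only with the non-planar colour factor
$C_F-N/2=-1/2N$. The result passes the following checks.

For $x\to\infty$, with $\ell=\ln x$, one has $\rho,r\to1$ and
\begin{gather}
M\to-\frac{\ell^2}2~,\qquad Y\to\frac{\ell^3}6+\zeta_3~,\qquad
\Li_3\to-\frac{\ell^3}6-\zeta_2\ell~,\nonumber\\
\Sigma_0\to\ell^3+4\zeta_3~,\qquad
\Sigma_1\to8\int_0^\infty dz\,zK_0^4(z)=7\zeta_3~.
\end{gather}
The limit of $\Sigma_0$ follows from the behaviour of $K_0$ at small $z$, and
the last integral is given in Ref.~\cite{BBBG}. Hence $E\to0$,
$G\to2\zeta_2\ell-3\zeta_3$, $V\to2\zeta_3$ and $W\to6\zeta_3$. With all quark
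loops counted in $n_l$, Eq.~(\ref{result}) becomes
\begin{align}
\omega^{(2)}\to\frac{a^2c^2(-t)^{2\ep}}4\,C_F\biggl[&\frac{b_0}{\ep^2}
-\frac{2K}\ep+\left(\frac{404}{27}-2\zeta_3\right)N\nonumber\\
&-\frac{56}{27}n_l+16\zeta_3(C_F-N)\biggr]~,
\end{align}
where $b_0=(11N-2n_l)/3$ and $K=(67/18-\zeta_2)N-5n_l/9$. This is the result of
Ref.~\cite{BDFG}, which was not used in the derivation.

That limit is insensitive to the term $4C_FI_m$ of Eq.~(\ref{PQ}), so we test
this term separately. At $m=0$ the overlap in Eq.~(\ref{G11}) is elementary. It
corrects the Born vertex $\hat e^*$ by
\begin{equation}
\omega^{(1)}\left\{\left[\psi(1)-\psi(1+2\ep)-\ln\beta_0
-\frac{3-2\ep}{2(1+2\ep)}\right]\hat e^*
-\frac\ep{1+2\ep}\frac{(e^*_\perp q_\perp)\hat q}t\right\}~.
\end{equation}
Adding $\Pi_Q\hat e^*/2$ at $\Lambda^2=-t\beta_0^2$ reproduces the abelian part
of the vertex of Ref.~\cite{FF} for all $\ep$.

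The coupling $a_\mu$ of the $\overline{\rm MS}$ scheme with $n_l$ active flavours
is given by
\begin{equation}
a=a_\mu\mu^{-2\ep}\biggl[1+\frac{a_\mu}\ep\biggl(\frac{b_0}2
-\frac13\sum_f\frac{m_f^{2\ep}}{\mu^{2\ep}}\biggr)\biggr]~.
\end{equation}
After this substitution the masses and the momentum transfer disappear from the
poles:
\begin{equation}
\omega=-C_F\left[\frac{a_\mu}\ep+a_\mu^2\left(\frac{b_0}{4\ep^2}
+\frac K{2\ep}\right)\right]+\mbox{finite}~.
\end{equation}
These are the infrared poles of the massless trajectory, which are governed by
the cusp anomalous dimension~\cite{IR}.

Although $\rho$ and $r$ are singular at $t=0$, the trajectory is regular there,
with
\begin{equation}
E=2\zeta_2~,\quad G=\zeta_3-2\zeta_2~,\quad V=-1-2\zeta_2~,\quad
W=\tfrac{10}3\zeta_3-\zeta_2+\tfrac32\sigma(0)~.
\end{equation}
This regularity requires terms without a $t$-channel cut, which is why we took
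the one-loop amplitudes from Feynman diagrams. For example, the second form of
Eq.~(1.3) in the preprint of Ref.~\cite{KLPV} corresponds to
$F+(\rho-2)/(2\ep)$. It has the correct cut and massless limit, but is singular
at $t=0$.

Finally, we state the scope of the result. We have shown that the two-loop
discontinuity of $q\bar q\to\gamma\gamma$ has the form~(\ref{disc}) and have
determined $\omega^{(2)}$ from it. As in the massless case~\cite{BDFG,BF04}, the
validity of Eq.~(\ref{regge}) in the NLA to all orders and for all external
particles is the Reggeization hypothesis, which we have not proved. Under this
hypothesis, Eq.~(\ref{result}) and the one-loop vertices determine the positive
signature $2\to2$ amplitudes with massive quark exchange in the NLA.

\appendix
\section{Appendix}

Here $m=\Lambda=1$, all vectors are Euclidean and the arrows are omitted. Define
$\cD_\eta f(q)=\int_l(l^2)^{\eta-1}f(q-l)$ and $\cD=\cD_0$. In the space of the
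impact parameter $z$ these operators are multiplications:
\begin{equation}\label{Deta}
\cD_\eta=\frac{\Gamma(\ep+\eta)\,e^{(\ep+\eta)[H-2\psi(1)]}}
{\Gamma(1-\ep)\Gamma(1-\eta)}~,\qquad H=2\psi(1)-\ln\frac{z^2}4~.
\end{equation}
In particular $\cD=1/\ep+H+O(\ep)$ and $(2c/\ep)\cD_\ep=\cD^2$.

Divergent two-dimensional integrals below mean their finite parts. We cut off
small and large momenta and discard the positive powers of the logarithms of the
cutoffs. In this sense $H$ is the convolution with $1/l^2$ at $\ep=0$.

For a function of $y=k^2$, angular integration in two dimensions gives
\begin{gather}
Hf=f(x)\ln x+\int_0^xdy\,\frac{f(y)-f(x)}{x-y}
+\int_x^\infty dy\,\frac{f(y)-xf(x)/y}{y-x}~,\nonumber\\
H[\hat kf]=\hat q\left(Hf-\frac1x\int_0^xdy\,f\right)~.
\end{gather}
Put $U_f=(1+x)H[f/(1+y)]$, $A_f=\int_0^xdy\,f/(1+y)$ and
$B_f=\int_0^xdy\,f/y$. Using $S=(1+w)/(1+x)$ and $S\rho=2S+1/w$, we get
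\begin{align}
S^{-1}H[Sf]&=U_f+(\rho-2)A_f~,\nonumber\\
xH[f/y]&=U_f-U_f(0)+2B_f-2A_f~,\nonumber\\
S^{-1}H[S\rho f]&=\rho\,U_f+(\rho-2)\left[B_f-U_f(0)\right]~,\label{rules}
\end{align}
where $f(0)=0$ in the last two lines. A Feynman parameter gives
\begin{equation}
U_{\exp(\eta L)}=e^{\eta L}\left[2L+\psi(1)-\psi(1-\eta)
+\int_0^x\frac{dy}y\left((1+y)^{-\eta}-1\right)\right]~.
\end{equation}
Its expansion in $\eta$ yields the first three of the relations
\begin{gather}
U_1=2L~,\qquad U_L=2L^2+M~,\qquad U_{L^2}=2L^3+2LM+2Y+2\zeta_3~,\nonumber\\
U_M=2LM+2Y-2\zeta_3~.\label{U}
\end{gather}
For the last one, the scaling property $x\partial_x(xH[f/y])=xH[f']+f$ and
$xH[L/y]=L^2-\Li_2$ give $xH[\Li_2/y]=2\Li_3-2Y$. We then use Eq.~(\ref{rules})
with $A_M=LM+2Y$ and $U_{\Li_2}(0)=-2\zeta_3$. Repeated application of
Eqs.~(\ref{rules}) and (\ref{U}) gives
\begin{align}
S^{-1}HS&=\rho L~,\qquad S^{-1}H^2S=2\rho L^2+2M~,\nonumber\\
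S^{-1}H^3S&=\rho(4L^3+6LM+12Y)-12Y+4\zeta_3~,\nonumber\\
S^{-1}H^2[SL]&=(1+\rho)\left(\tfrac43L^3+2LM\right)+(4\rho-2)Y+2\zeta_3~.
\label{H}
\end{align}

Three parts of Eq.~(\ref{master}) now follow directly. By Eq.~(\ref{f}), the
terms with $\Pi_Q$ are finite and give $V=S^{-1}H[S\rho f_Q]-\rho^2Lf_Q$. With
$U_{L/y}=r(L^2-\Li_2)-U_L$ and $B_{1-L/y}=rL-1$, this is Eq.~(\ref{V}). The term
with $b$ contains
\begin{equation}
S^{-1}\cD^2S=\frac{2F}\ep-\frac1{\ep^2}+S^{-1}H^2S+O(\ep)=F^2+E+O(\ep)~.
\end{equation}
In the massive loops we separate the value at $l=0$ and average $S_{q-l}$ over
the angle in the finite remainder, which gives Eq.~(\ref{wf}).

The remaining parts contain the integral
\begin{equation}
{\cal K}=S_q^{-1}\int_{l_1}\int_{l_2}
\frac{S_1S_q^{-1}S_2}{l_1^2l_2^2}\,{\cal L}~,
\end{equation}
with ${\cal L}=\ln l_{12}^2$ for ${\cal K}_G$ and ${\cal L}=\ln Z_3$ for
${\cal K}_Q$, where $Z_i=1+k_i^2$. After symmetrization in $1\leftrightarrow2$
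and projection of vectors on $q$, the numerator is
\begin{equation}
(1+\hat k_1)(1-\hat q)(1+\hat k_2)\to
\frac{(1+x)(1+w)^2-(Z_1-l_1^2)(Z_2-l_2^2)}{2w}-(1+w)\,l_1\!\cdot l_2~.
\end{equation}
In two dimensions we regard the vectors as complex numbers, keeping the notation
$l^2$ for $l\bar l$. With $k=q-l$ and $Z=1+k^2$, introduce
\begin{equation}
h=\frac1{l^2}-\frac1Z~,\qquad\varphi=\frac q{lZ}~,\qquad
\tilde h=h+\varphi+\bar\varphi=\frac{1+x}{l^2Z}~,
\end{equation}
and $\br{f_1}{f_2}=\int_{l_1}\int_{l_2}f_1(l_1)f_2(l_2){\cal L}$. The finite
part of ${\cal K}$ in two dimensions is then
\begin{gather}
{\cal K}^{\rm fp}=\br hh+\rho\,Q-r\br\varphi{\bar\varphi}~,\nonumber\\
Q=\tfrac12\left(\br{\tilde h}{\tilde h}-\br hh\right)
=2\br h\varphi+\br\varphi\varphi+\br\varphi{\bar\varphi}~.\label{Kfp}
\end{gather}

We first treat gluon emission. By Eq.~(\ref{Deta}), the terms with $\Pi_G^c$ and
$R_G$ contribute to the braces of Eq.~(\ref{result}) $N/2$ times
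\begin{align}
&S^{-1}\left[\frac{2c}\ep(\kappa-\partial_\eta)\cD_\eta\Big|_{\eta=\ep}
+2\cD\cD'\right]S-{\cal K}_G\nonumber\\
&\qquad=S^{-1}\cD^2\left[H+\psi(2\ep)-\psi(1)\right]S-{\cal K}_G~,\label{gl}
\end{align}
where $\cD'=\partial_\eta\cD_\eta|_{\eta=0}=\cD[H+\psi(\ep)-\psi(1)]$.

To extract the poles of ${\cal K}_G$, split both integrations at a small value
$l_i^2=e^\tau$. The angular average of $\ln l_{12}^2$ is
$\ln l_>^2+\ep\Li_2(l_<^2/l_>^2)+O(\ep^2)$, because the Laplacian of $\ln l^2$
is $4\ep/l^2$. With $\nu=1/[\Gamma(1+\ep)\Gamma(1-\ep)]$, the regions with one
and with two small momenta give respectively
\begin{equation}
\frac{2\nu e^{\ep\tau}}\ep\left[S^{-1}\cD'S-\nu e^{\ep\tau}
\left(\frac\tau\ep-\frac1{\ep^2}\right)\right]~,\qquad
\nu^2e^{2\ep\tau}\left(\frac\tau{\ep^2}-\frac1{2\ep^3}+\zeta_3\right)~.
\end{equation}
The remaining region is finite at $\ep=0$. The powers of $\tau$ cancel in the
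sum, so that
\begin{equation}
{\cal K}_G={\cal K}_G^{\rm fp}+\frac{2\nu}\ep S^{-1}\cD'S
+\frac{3\nu^2}{2\ep^3}+\zeta_3+O(\ep)~.
\end{equation}
We insert this and $\cD=\ep^{-1}e^{\ep H}(1-\frac23\zeta_3\ep^3+\dots)$ in
Eq.~(\ref{gl}). It becomes $\zeta_2/\ep+G$, with
\begin{equation}\label{Gop}
G=S^{-1}\left(\tfrac23H^3+2\zeta_2H-\tfrac{11}3\zeta_3\right)S
-{\cal K}_G^{\rm fp}~.
\end{equation}

For ${\cal L}=\ln l_{12}^2$ the brackets are two-dimensional Coulomb energies.
In a large disc $k^2<e^{\tau'}$, the density $1/Z$ has the potential
$\tau'^2/2-M(k^2)$. The potential of $h$ has the finite part
$\frac12\ln^2l^2+M(k^2)$. The two cross terms in $\br hh$ are equal, and
therefore
\begin{equation}\label{hh}
\br hh=-\int_l\frac{\ln^2l^2}Z-\int_l\frac{M(k^2)}Z=-4Y-2\zeta_3~.
\end{equation}
Here the first integral is $4Y$ because it vanishes at $x=0$ and
$\partial_xx\partial_x$ turns it into $2H[1/Z]=4L/(1+x)$.

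The inversion $l\to(1+x)/\bar l$ maps $\tilde h\,d^2l$ to $d^2l/Z$. It adds
$2L-\ln l_1^2-\ln l_2^2$ to ${\cal L}$ and turns the lower cutoff $\tau$ into
the upper cutoff $\tau'=2L-\tau$. Hence
\begin{align}
\br{\tilde h}{\tilde h}&=\left[\tfrac23\tau'^3-2\zeta_3+2L\tau'^2
-2\tau'\left(\tfrac12\tau'^2-M\right)\right]_{\tau'=2L}\nonumber\\
&=\tfrac{16}3L^3+4LM-2\zeta_3~.
\end{align}
The potential of $\varphi$ has the $k$-derivative $q[L(k^2)/k-L(x)/q]/l$, as one
checks by applying $\partial_{\bar k}$. Integration by parts gives
\begin{align}
\br\varphi{\bar\varphi}&=-x\int_l\frac1{l^2}
\left|\frac{L(k^2)}k-\frac{L(x)}q\right|^2=2L^3-xH[L^2/y]\nonumber\\
&=\tfrac23L^3-2LM-6Y~.\label{pp}
\end{align}
Equations~(\ref{H}), (\ref{Kfp}) and (\ref{Gop})--(\ref{pp}) yield
Eq.~(\ref{G}).

We turn to quark emission, where ${\cal L}=\ln Z_3$. The first form of $R_Q$ in
Eq.~(\ref{R}) shows that its integral converges at $\ep=0$. Therefore
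\begin{equation}\label{Wop}
W=S^{-1}H^2[SL]-{\cal K}_Q^{\rm fp}~.
\end{equation}
We need the massive two-point function
\begin{equation}
{\cal B}(l_2^2)=\int_{k_1}\frac1{Z_1Z_3}=\frac\theta{\sinh\theta}
=\frac{d\theta^2}{dl_2^2}~,\qquad l_2^2=2\cosh\theta-2~.
\end{equation}
Angular averaging, and the symmetry of the three lines of the sunrise diagram,
give
\begin{gather}
\int_l\frac{\cal B}Z=\sigma~,\qquad
\int_l\varphi\,l^2{\cal B}=\tfrac23x\sigma~,\qquad
\int_l\varphi f(k^2)=A_f~,\nonumber\\
\int_l\frac{\bar q\varphi L(k^2)}{\bar k}=-x\left(M+\tfrac12L^2\right)~,\qquad
\int_{k_2}\frac1{\bar l_2Z_3}=\frac{L(k_1^2)}{\bar k_1}~,\nonumber\\
\int_{k_2}\frac{k_2}{Z_2Z_3}=-\int_{k_2}\frac{k_3}{Z_2Z_3}
=\tfrac12l_1{\cal B}(l_1^2)~,\nonumber\\
\int_{k_1}\frac{{\cal N}_1}{l_1Z_1Z_3}=L(k_2^2)-\tfrac12l_2^2{\cal B}(l_2^2)~,
\qquad{\cal N}_i\equiv k_3Z_i+l_i(1+\bar k_ik_3)~.\label{aux}
\end{gather}

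We now use differential equations in $x$~\cite{DE}. On invariants
$x\,d/dx=\bar q\,\partial_{\bar q}$, and at fixed $k$ one has
$\bar q\,\partial_{\bar q}\varphi=\pi\delta^2(l)\,x/(1+x)$. The derivative of
$\bar\varphi$ contains the same term and a rotation
$(k\partial_k-\bar k\partial_{\bar k})\bar\varphi$, which we integrate by parts.
This gives
\begin{align}
x\frac d{dx}\br\varphi\varphi&=\frac{xL^2}{1+x}
-\int_{l_1}\int_{l_2}\varphi_1\varphi_2\frac{\bar qk_3}{Z_3}~,\nonumber\\
x\frac d{dx}\br\varphi{\bar\varphi}&=\frac{xL^2}{1+x}-L^2
+\int_{l_1}\int_{l_2}\varphi_1\bar\varphi_2
\frac{1-\bar l_2k_3-l_1\bar k_3}{Z_3}~.
\end{align}
The terms with five denominators are reduced to Eq.~(\ref{aux}) by the
polynomial identities
\begin{equation}
(1+x)k_3={\cal N}_1+{\cal N}_2-qZ_3~,\qquad
1+x=xZ_3-\bar q{\cal N}_1+Z_2+\bar l_2(xk_3+k_2)~.
\end{equation}
The result is
\begin{equation}
\frac d{dx}\br\varphi\varphi=\frac{L^2+\frac23x\sigma}{1+x}~,\qquad
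\frac d{dx}\br\varphi{\bar\varphi}
=\frac{L^2-M+\frac16(9+5x)\sigma}{1+x}-\frac{L^2}x~.
\end{equation}
Both brackets vanish at $x=0$, so that
\begin{align}
\br\varphi\varphi&=\tfrac13L^3+\tfrac23(\Sigma_0-\Sigma_1)~,\nonumber\\
\br\varphi{\bar\varphi}&=\tfrac13L^3-LM-4Y+\tfrac56\Sigma_0
+\tfrac23\Sigma_1~.\label{q1}
\end{align}

For the brackets containing $h$, one integration gives
\begin{equation}\label{pot}
\int_{l_1}h(l_1)\ln Z_3=(L^2+M)(k_2^2)-\tfrac12\theta^2(l_2^2)~.
\end{equation}
The first term follows from $Hf=U_f-2A_f+A_f(\infty)$. The second vanishes at
$l_2=0$ and has the required derivative $-{\cal B}/2$. Differentiating in $x$ as
above, we find $\int_l\varphi\,\theta^2=\Sigma_0$ and
$\frac12\int_l\theta^2/Z=(\Sigma_0+2\zeta_3)/3$. The constant in the latter is
its value at $x=0$, namely $2\,{\rm Re}\,\Li_3(e^{i\pi/3})=2\zeta_3/3$. We also
have
\begin{equation}
H[L^2+M]=\tfrac43L^3+2LM+2\zeta_3~,\qquad
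\int_l\frac{(L^2+M)(k^2)}Z=\frac12\int_l\frac{\theta^2}{l^2}=2\zeta_3~.
\end{equation}
Integrating Eq.~(\ref{pot}) with $\varphi$ and with $h$, we obtain
\begin{align}
\br h\varphi&=\tfrac13L^3+LM+2Y-\tfrac12\Sigma_0~,\nonumber\\
\br hh&=\tfrac43L^3+2LM+\tfrac13\Sigma_0-\tfrac43\zeta_3~.\label{q2}
\end{align}
Equations~(\ref{q1}) and (\ref{q2}) give $Q=\frac43L^3+LM+\frac12\Sigma_0$.
Substitution in Eqs.~(\ref{Kfp}) and (\ref{Wop}), with the last line of
Eq.~(\ref{H}), yields Eq.~(\ref{W}).

\end{document}
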